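\documentclass[11pt]{amsart}
\usepackage[a4paper, margin=2cm]{geometry}
\usepackage{amssymb,amsmath,amsthm,enumitem,booktabs,hyperref}

\newtheorem{mainthm}{Theorem}
\newtheorem*{conj}{Conjecture}
\newtheorem*{question}{Question}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\HLM}{\mathcal{H}_L}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\PSU}{\operatorname{PSU}}
\newcommand{\PSp}{\operatorname{PSp}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\id}{\operatorname{id}}
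\newcommand{\pr}{\operatorname{pr}}
\setenumerate{label=(\alph*)}

\title{Finite homological Lagrangian monodromy groups of monotone tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Augustynowicz, Smith, and Wornbard conjectured that the homological Lagrangian monodromy group of a monotone Lagrangian $n$-torus, if finite, embeds either in $\GL(n-1,\ZZ)$ or in a product of symmetric groups of total rank $n$. They verified this for $n\le 6$. We prove it for $n\le 25$. We also prove it in every dimension when the group is soluble (or, more generally, has only cyclic, alternating, and $\PSL_2(q)$ composition factors), and when the superpotential has non-negative coefficients. The proofs use the Hessian of the superpotential over $\ZZ$ to relate the first homology of the torus to a direct summand of a permutation module.
\end{abstract}

\maketitle

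\section{Introduction}

\subsection{Monodromy of Lagrangian tori}

Let $L$ be a closed Lagrangian in a symplectic manifold $X$. Each Hamiltonian diffeomorphism carrying $L$ to itself induces an automorphism of $H_*(L)$, and these automorphisms form the \emph{homological Lagrangian monodromy group} $\HLM$. We use integer coefficients, and when $L$ is an $n$-torus we regard $\HLM$ as a subgroup of $\GL(H_1(L))\cong\GL(n,\ZZ)$. Earlier work includes the following.
\begin{itemize}
\item Chekanov \cite{Chekanov} and Yau \cite{Yau} computed $\HLM$ for product and Chekanov tori in affine space, and Ono \cite{Ono} did so for the product of equators in $S^2\times S^2$.
\item Hu--Lalonde--Leclercq \cite{HLL} showed that the action on mod $2$ homology is trivial if $L$ is weakly exact. Sugimoto \cite{Sugimoto} reached the same conclusion for isotopies of small Hofer energy.
\item Augustynowicz--Smith--Wornbard \cite{ASW} determined $\HLM$ for monotone toric fibres, and found strong restrictions for arbitrary monotone tori of low dimension.
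\item Brendel \cite{Brendel} studied toric fibres that need not be monotone, and Brendel--Chass\'e--Leclercq \cite{BCL} studied loops of Lagrangians that need not be Hamiltonian.
\end{itemize}

Our subject is the following prediction, which is \cite[Conjecture 5]{ASW}.

\begin{conj}
Let $L$ be a monotone Lagrangian $n$-torus for which $\Gamma=\HLM$ is finite. Then at least one of the following holds.
\begin{enumerate}[label=\textup{(\Alph*)}]
\item $\Gamma$ embeds in $\GL(n-1,\ZZ)$.
\item $\Gamma$ embeds in $S_{n_1}\times\dots\times S_{n_k}$ for some integers $n_j\ge2$ with $\sum(n_j-1)=n$.
\end{enumerate}
\end{conj}

Every product in (B) is attained, by the monotone toric fibre in $\CC\PP^{n_1-1}\times\dots\times\CC\PP^{n_k-1}$. In \cite{ASW} the conjecture is proved for toric fibres, for $n\le3$ (Theorems 4 and 6 there), and for $n=4,5,6$ by a computer search through the finite subgroups of $\GL(n,\ZZ)$. We know of no later progress. The aim of this paper is to replace the search with a structural result valid for all $n$, and to deduce many new cases of the conjecture from it.

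We keep the standing assumptions of \cite{ASW}. Thus $L\subset X$ is a monotone Lagrangian $n$-torus with its standard spin structure, and if $X$ is non-compact then holomorphic curves are prevented from escaping to infinity.

\subsection{Main results}

Write $\Lambda=H_1(L)$ and $\Lambda^\vee=H^1(L)$. The \emph{superpotential} of $L$ is the Laurent polynomial $W=\sum_{\gamma\in\Lambda}a_\gamma z^\gamma$, where $a_\gamma\in\ZZ$ counts index $2$ holomorphic discs through a point of $L$ with boundary class $\gamma$. Its Hessian at the trivial local system is the symmetric map
\[
Q:\Lambda^\vee\to\Lambda,\qquad Q(v)=\sum_\gamma a_\gamma\,v(\gamma)\,\gamma .
\]

For a subgroup $\Gamma\subset\HLM$, let $\Lambda^\Gamma$ be the sublattice of fixed classes and let $I_\Gamma\Lambda$ be the span of the classes $g\gamma-\gamma$ with $g\in\Gamma$ and $\gamma\in\Lambda$. A finite $\Gamma$ acts faithfully on the lattice $\Lambda/\Lambda^\Gamma$, so it satisfies (A) whenever $\Lambda^\Gamma\ne0$. We therefore concentrate on the case $\Lambda^\Gamma=0$, in which we call $\Gamma$ \emph{anisotropic}. A \emph{permutation lattice} is a $\Gamma$-module with a finite $\ZZ$-basis that is permuted by $\Gamma$.

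\begin{mainthm}\label{Theorem1}
Let $\Gamma$ be a finite anisotropic subgroup of $\HLM$.
\begin{enumerate}
\item The Hessian $Q$ is injective, with image $I_\Gamma\Lambda$.
\item There is an exact sequence of $\Gamma$-modules
\[
0\to\ZZ^h\to E\to\Lambda\to0
\]
in which $\Gamma$ acts trivially on $\ZZ^h$ and $E$ is a direct summand of a permutation lattice.
\end{enumerate}
\end{mainthm}

For a toric fibre one can take the sequence to be $0\to H_2(X)\to H_2(X,L)\to H_1(L)\to0$, whose middle term has a basis of holomorphic disc classes. Part (b) supplies an algebraic substitute for this sequence on an arbitrary monotone torus.

\begin{remark}
Part (a) shows that $\Lambda/I_\Gamma\Lambda$ is the same for all finite anisotropic $\Gamma$. This consequence is essentially \cite[Corollary 4.5]{ASW}, which is the test used in the computer search, and Hessians are constrained for $n=2$ in \cite[Section 5.4]{ASW}. The new points are the integral identification of this group with the cokernel of $Q$ in all dimensions, and the link with permutation lattices.
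\end{remark}

A first application is that (B) holds one prime at a time.

\begin{mainthm}\label{Theorem2}
Let $\Gamma$ be a finite anisotropic subgroup of $\HLM$. Every Sylow subgroup of $\Gamma$ embeds in a product $S_{n_1}\times\dots\times S_{n_k}$ with $\sum(n_j-1)\le n$. The order of $\Gamma$ divides
\[
\prod_{p\text{ prime}}p^{\lfloor n/(p-1)\rfloor},
\]
and for each $n$ this is the least common multiple of the orders that occur.
\end{mainthm}

For comparison, in Minkowski's bound for arbitrary finite subgroups of $\GL(n,\ZZ)$ the exponent of $p$ is $\sum_{i\ge0}\lfloor n/(p^i(p-1))\rfloor$.

If the disc counts are non-negative then we can determine the superpotential itself.

\begin{mainthm}\label{Theorem3}
Suppose that $a_\gamma\ge0$ for all $\gamma\ne0$, and that $\HLM$ has a finite anisotropic subgroup. Then there are integers $n_j\ge2$ with $\sum(n_j-1)=n$, and a basis of $H_1(L)$, such that
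\[
W=a_0+\sum_{j=1}^k\Big(z_{j,1}+\dots+z_{j,n_j-1}+\frac1{z_{j,1}\cdots z_{j,n_j-1}}\Big).
\]
The group $\HLM$ permutes the monomials within each bracket, and thereby embeds in $S_{n_1}\times\dots\times S_{n_k}$.
\end{mainthm}

Up to its constant term, this is the superpotential of the monotone toric fibre in $\prod\CC\PP^{n_j-1}$.

Our principal result is the following. It applies to all finite subgroups of $\HLM$, even if $\HLM$ is infinite.

\begin{mainthm}\label{Theorem4}
A finite subgroup $\Gamma\subset\HLM$ satisfies \textup{(A)} or \textup{(B)} under any one of the following hypotheses.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $n\le25$.
\item Every non-abelian composition factor of $\Gamma$ is alternating or of the form $\PSL_2(q)$. This includes all soluble $\Gamma$.
\item $a_\gamma\ge0$ for all $\gamma\ne0$.
\end{enumerate}
\end{mainthm}

Case (i) relies on the classification of finite simple groups, through published tables of their small representations. The other cases do not.

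We have not proved the conjecture in full. A counterexample would need $n\ge26$, a negative coefficient in $W$, and a composition factor that is sporadic or of Lie type and is not covered by (ii). Our argument does reduce the general case to a question about finite groups alone.

\begin{question}
Does Proposition \ref{propGroups} remain true without its hypotheses \textup{(i)} and \textup{(ii)}?
\end{question}

\subsection{Structure of the paper}

Section \ref{secGeneral} contains all of the Floer theory, and proves Theorem \ref{Theorem1}. In Section \ref{secPerm} we study summands of permutation lattices and deduce Theorem \ref{Theorem2}. Section \ref{secPositive} proves Theorem \ref{Theorem3}, and Section \ref{secClassification} is devoted to the group theory behind Theorem \ref{Theorem4}.

\section{General considerations}\label{secGeneral}

\subsection{Floer theory background}

We need three known facts. The first is that
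\begin{equation}\label{eqInvariance}
a_{g\gamma}=a_\gamma\quad\text{for all }g\in\HLM\text{ and }\gamma\in\Lambda,
\end{equation}
by \cite[Lemma 2.2]{ASW}. Hence $\HLM$ permutes the finite set $B=\{\gamma\ne0:a_\gamma\ne0\}$, and $Q$ is $\HLM$-equivariant.

For the other two, assume that the trivial local system over $\ZZ$ is a critical point of $W$, which means that $\sum a_\gamma\gamma=0$. Then $HF^*(L,L)$, as a $\ZZ/2$-graded ring, is the Clifford algebra on $\Lambda^\vee$ associated to the integral quadratic form $v\mapsto-\frac12v(Qv)$; see \cite[Section 3.3]{BC} and \cite[Section 2.2]{ASW}. In particular it is generated by $\Lambda^\vee$, it contains $\Lambda^\vee$ as a direct summand, and
\begin{equation}\label{eqClifford}
vw+wv=-w(Qv)\quad\text{for all }v,w\in\Lambda^\vee .
\end{equation}
Finally, for each $g\in\HLM$ there are $d\in\ZZ/2$ and an invertible continuation element $c\in HF^d(L,L)$ such that
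\begin{equation}\label{eqConjugation}
v\circ g=(-1)^d\,cvc^{-1}\quad\text{for all }v\in\Lambda^\vee .
\end{equation}
This is \cite[Lemma 4.1]{ASW}, where a version of the idea is credited to Varolgunes.

\subsection{The image of the Hessian}

Reducing these identities modulo every integer gives the following.

\begin{lemma}\label{lemHessian}
If $\sum a_\gamma\gamma=0$ then $(g-1)\Lambda\subset Q(\Lambda^\vee)$ for every $g\in\HLM$.
\end{lemma}
\begin{proof}
A finitely generated abelian group is separated by its homomorphisms to finite cyclic groups. It is therefore enough to show that every homomorphism $\Lambda\to\ZZ/m$ killing $Q(\Lambda^\vee)$ also kills $(g-1)\Lambda$.

Lift such a homomorphism to $v\in\Lambda^\vee$. For all $w\in\Lambda^\vee$ we have $w(Qv)=v(Qw)\equiv0\pmod m$, so by \eqref{eqClifford} the element $v$ anticommutes with every generator of $HF^*(L,L)$ modulo $m$. Thus $cv\equiv(-1)^dvc$, and \eqref{eqConjugation} gives $v\circ g\equiv v$ modulo $m\,HF^*(L,L)$. Since $\Lambda^\vee$ is a direct summand of $HF^*(L,L)$, we obtain $v\circ g-v\in m\Lambda^\vee$, as required.
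\end{proof}

\subsection{Proof of Theorem \ref{Theorem1}}

Let $\Gamma$ be finite and anisotropic, and put $R=I_\Gamma\Lambda$. The quotient $\Lambda/R$ is finite, because $\Lambda^\Gamma=0$. The sum of the elements in any $\Gamma$-orbit $O\subset B$ is fixed, and so vanishes. By \eqref{eqInvariance} we get $\sum a_\gamma\gamma=0$, and Lemma \ref{lemHessian} gives $R\subset Q(\Lambda^\vee)$. In particular $Q$ has full rank and is injective.

Conversely, all elements of $O$ are congruent modulo $R$ to a single $\gamma_O\in O$. The contribution of $O$ to $Q(v)$ is then congruent to $a_{\gamma_O}\,v\big(\sum_{\gamma\in O}\gamma\big)\,\gamma_O=0$. Hence $Q(\Lambda^\vee)=R$, proving (a).

For (b), let $\ZZ[B]$ be the permutation lattice with basis $(e_\gamma)_{\gamma\in B}$. Using (a), define equivariant maps
\[
\iota:R\to\ZZ[B],\quad\iota(Qv)=\sum_{\gamma\in B}a_\gamma v(\gamma)e_\gamma,
\qquad\text{and}\qquad
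\pi:\ZZ[B]\to\Lambda,\quad\pi(e_\gamma)=\gamma .
\]
The composite $\pi\iota$ is the inclusion of $R$ in $\Lambda$. Choose a surjection $\sigma:\ZZ^h\to\Lambda/R$, let $\Gamma$ act trivially on $\ZZ^h$, and set
\[
E=\{(\gamma,x)\in\Lambda\oplus\ZZ^h:\gamma+R=\sigma(x)\}.
\]
The projection $\pr:E\to\Lambda$ is surjective, and its kernel $K\cong\ker\sigma$ is a trivial module of rank $h$. Moreover $E$ contains $R=R\oplus0$, with quotient $\ZZ^h$.

By Shapiro's lemma $H^1(\Gamma,\ZZ[B])=0$, so $\iota$ extends to an equivariant map $\tilde\iota:E\to\ZZ[B]$. For each orbit $O\subset B$ choose $x_O$ with $\sigma(x_O)=\gamma_O+R$. Then $e_\gamma\mapsto(\gamma,x_O)$, for $\gamma\in O$, defines an equivariant map $\tilde\pi:\ZZ[B]\to E$ lifting $\pi$.

Consider $\kappa=\id_E-\tilde\pi\tilde\iota$. The map $\pr\circ\,\kappa$ vanishes on $R$, so factors through the trivial module $E/R$. It therefore lands in $\Lambda^\Gamma=0$, which says that $\kappa$ takes values in $K$. The identity $\id_E=\tilde\pi\tilde\iota+\kappa$ now exhibits $E$ as a direct summand of the permutation lattice $\ZZ[B]\oplus K$.\hfill$\qed$

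\section{Summands of permutation lattices}\label{secPerm}

\subsection{Admissible representations}

Throughout this subsection $G$ is a finite group. Direct summands of permutation lattices are called \emph{invertible} in the theory of algebraic tori \cite{CTS}, and their $p$-adic completions are \emph{$p$-permutation modules} \cite{Broue}. We use two standard properties of lattices over $\ZZ_p$, for which see \cite{Broue}. The Krull--Schmidt theorem holds for $\ZZ_pG$-lattices. And if $P$ is a $p$-group then each $\ZZ_p[P/H]$ is indecomposable and determines $H$ up to conjugacy. It follows that any summand of a permutation $\ZZ_pP$-lattice has the form $\ZZ_p[\Omega]$, for a $P$-set $\Omega$ that is unique up to isomorphism.

\begin{definition}
A rational representation $V$ of $G$ is \emph{admissible} if $V^G=0$ and $V\oplus\QQ^h\cong E\otimes\QQ$ for some $h\ge0$ and some invertible $G$-lattice $E$.
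\end{definition}

Theorem \ref{Theorem1} shows that $\Lambda\otimes\QQ$ is admissible for every finite anisotropic $\Gamma\subset\HLM$. Given $V$ and $E$ as in the definition, decompose $E\otimes\ZZ_p$ into indecomposable $\ZZ_pG$-lattices $Y$, which we call the \emph{$p$-components}. We view their characters as complex characters by embedding $\overline\QQ$ in $\overline\QQ_p$.

\begin{lemma}\label{lemAdmissible}
Let $V$ be admissible, with character $\chi$, and let $p$ be a prime.
\begin{enumerate}
\item If $N$ is normal in $G$ then $V^N$ is an admissible representation of $G/N$.
\item Each $p$-component $Y$ is a permutation lattice for every $p$-subgroup of $G$, and $Y^G$ has rank at most $1$.
\item $\chi$ is a sum of characters $\psi$ of $G$, each of which takes integer values $\ge-1$ on all elements of $p$-power order.
\item If $V^P=0$ for some $p$-subgroup $P$, then $\chi(g)\ge0$ whenever $g$ has prime order $\ell\ne p$.
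\end{enumerate}
\end{lemma}
\begin{proof}
The $N$-fixed part of a permutation $G$-lattice is a permutation $G/N$-lattice, with a basis of orbit sums. So $E^N$ is invertible, proving (a).

The first claim in (b) was noted above. By Krull--Schmidt, $Y$ is a summand of a single transitive permutation lattice $\ZZ_p[G/H]$, and this gives the second claim.

For (c), write the character of each $Y$ as $\varepsilon+\psi$, where $\varepsilon\in\{0,1\}$ is the rank of $Y^G$. These $\psi$ sum to $\chi$, and we discard any that are zero. If $g$ has $p$-power order then $\varepsilon+\psi(g)$ counts the fixed points of a permutation, by (b).

In (d), averaging over $P$ defines an idempotent endomorphism of $E\otimes\ZZ_\ell$. Rationally it is the projection onto the trivial part along $V$, so it is $G$-equivariant. Its kernel is thus a summand of $E\otimes\ZZ_\ell$ with character $\chi$, and so is a permutation lattice for $\langle g\rangle$.
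\end{proof}

\subsection{Proof of Theorem \ref{Theorem2}}

Let $P$ be a Sylow $p$-subgroup of $\Gamma$, and take $E$ and $h$ from Theorem \ref{Theorem1}. Then $E\otimes\ZZ_p\cong\ZZ_p[\Omega]$ for a faithful $P$-set $\Omega$ of size $n+h$. Let $n_1,\dots,n_k$ be the sizes of its orbits. The number $k$ is the rank of $E^P$, which is at least $h$. So $P$ embeds in $\prod S_{n_j}$, and $\sum(n_j-1)=n+h-k\le n$.

The exponent of $p$ in $m!$ is at most $(m-1)/(p-1)$, so $|P|$ divides $p^{\lfloor n/(p-1)\rfloor}$. To attain this power, take the monotone toric fibre in a product of $\lfloor n/(p-1)\rfloor$ copies of $\CC\PP^{p-1}$, with one further projective space if needed to bring the dimension to $n$. By \cite[Theorem 2]{ASW} its monodromy group is the corresponding product of symmetric groups, which is anisotropic.\hfill$\qed$

\section{Proof of Theorem \ref{Theorem3}}\label{secPositive}

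Suppose that $a_\gamma>0$ for all $\gamma\in B$, and that $\HLM$ has a finite anisotropic subgroup. Since $Q$ is injective, $B$ spans $\Lambda\otimes\RR$. Hence $\HLM$ acts faithfully on $B$, so it is itself finite and anisotropic, and we may apply Theorem \ref{Theorem1} with $\Gamma=\HLM$.

The form $Q$ is positive definite, so $\langle x,y\rangle=(Q^{-1}x)(y)$ is a $\Gamma$-invariant inner product on $\Lambda\otimes\RR$. It satisfies
\begin{equation}\label{eqParseval}
\langle x,x\rangle=\sum_{\gamma\in B}a_\gamma\langle x,\gamma\rangle^2,
\end{equation}
and Theorem \ref{Theorem1}(a) tells us that $\langle I_\Gamma\Lambda,\Lambda\rangle\subset\ZZ$.

Take distinct $\gamma$ and $\gamma'$ in the same $\Gamma$-orbit in $B$, and put $\delta=\gamma-\gamma'\in I_\Gamma\Lambda$. As $\gamma$ and $\gamma'$ have equal length,
\[
m=\langle\delta,\gamma\rangle=-\langle\delta,\gamma'\rangle=\tfrac12\langle\delta,\delta\rangle
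\]
is a positive integer. Putting $x=\delta$ in \eqref{eqParseval} gives $2m\ge2a_\gamma m^2$. This forces $m=a_\gamma=1$, and forces $\delta$ to be orthogonal to every other element of $B$.

Now list the orbits in $B$ as $O_j=\{\gamma_{j,0},\dots,\gamma_{j,n_j-1}\}$ for $j=1,\dots,k$. Each orbit sums to zero, so $n_j\ge2$ and the $\gamma_{j,i}$ with $i\ge1$ span $\Lambda\otimes\RR$. By the previous paragraph, the vectors $\gamma_{j,i}-\gamma_{j,0}$ form a dual family to them. These dual vectors pair integrally with $\Lambda$, so the $\gamma_{j,i}$ with $i\ge1$ are a $\ZZ$-basis of $\Lambda$. In this basis $W$ has the stated form, and its brackets are the orbits of $\HLM$.\hfill$\qed$

\section{Proof of Theorem \ref{Theorem4}}\label{secClassification}

For a finite group $G$, let $\rho(G)$ be the least dimension of a faithful rational representation. The goal of this section is the following.

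\begin{proposition}\label{propGroups}
Let $V$ be a faithful admissible representation of a finite group $G$, of dimension $n=\rho(G)\ge1$. Assume that \textup{(i)} $n\le25$, or that \textup{(ii)} every non-abelian composition factor of $G$ is alternating or of the form $\PSL_2(q)$. Then $G$ embeds in some $S_{n_1}\times\dots\times S_{n_k}$ with $\sum(n_j-1)\le n$.
\end{proposition}

This implies Theorem \ref{Theorem4}, as follows. We may assume that $\Gamma$ is anisotropic, since otherwise (A) holds. Case (iii) is then covered by Theorem \ref{Theorem3}. A finite group of rational matrices preserves a lattice, so (A) also holds if $\rho(\Gamma)<n$. If instead $\rho(\Gamma)=n$, then we apply the proposition to $\Lambda\otimes\QQ$ and omit any factors $S_1$. The group $\prod S_{n_j}$ has a faithful rational representation of dimension $\sum(n_j-1)$, so this sum equals $n$ and (B) holds.

\subsection{Reduction to irreducible representations}

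Write $V$ as a direct sum of irreducible rational representations $V_i$, with kernels $K_i$. By minimality of $\dim V$, each $N_j=\bigcap_{i\ne j}K_i$ is non-trivial. It acts faithfully on $V_j$ and is normal in $G$, so $V_j^{N_j}=0$. For $j\ne i$ we have $N_j\subset K_i$, and therefore $V^{K_i}=V_i$.

By Lemma \ref{lemAdmissible}(a), $V_i$ is an admissible representation of $G/K_i$. Its dimension is $\rho(G/K_i)$, since otherwise we could replace it by a smaller representation with the same kernel. Hypotheses (i) and (ii) pass to $(G/K_i,V_i)$, and $G$ embeds in $\prod G/K_i$.

From now on we may therefore assume that $V$ is irreducible over $\QQ$, and it suffices to prove that
\begin{equation}\label{eqGoal}\tag{$\dag$}
G\text{ acts faithfully on a set of at most }n+1\text{ points.}
\end{equation}
Let $\chi$ be the character of $V$. Its complex irreducible constituents are Galois conjugate, so each of them is faithful.

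\subsection{Abelian normal subgroups}

\begin{lemma}\label{lemAbelian}
If $G$ has a non-trivial abelian normal subgroup then \eqref{eqGoal} holds.
\end{lemma}
\begin{proof}
For some prime $p$ there is a non-trivial abelian normal $p$-subgroup $N$, and $V^N=0$. Choose a $p$-component $Y$ on which $G$ acts non-trivially. The non-trivial constituents of its character occur in $\chi$. Hence $G$ acts faithfully on $Y$, the rank of $Y$ is at most $n+1$, and $Y^N=Y^G$ has rank at most $1$.

Let $P$ be a Sylow $p$-subgroup of $G$, and write $Y=\ZZ_p[\Omega]$ for a $P$-set $\Omega$. The number of $N$-orbits on $\Omega$ is the rank of $Y^N$, so $N$ is transitive. Being abelian and faithful, it acts regularly. Thus $|N|\le n+1$, and a point stabiliser is a complement to $N$ in $P$.

Gasch\"utz's theorem \cite[I.17.4]{Huppert} says that an abelian normal $p$-subgroup with a complement in a Sylow $p$-subgroup has a complement in the whole group. Let $H$ be a complement to $N$ in $G$. It remains to show that the kernel $K$ of the action on $G/H$ is trivial.

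The normal subgroups $K$ and $N$ meet trivially, so they commute. Hence $K$ acts on $Y\cong\ZZ_p[N]$ through multiplication by units. These units have augmentation $1$, because $K$ fixes $Y^N=Y^G$. The units of augmentation $1$ in the local ring $\ZZ_p[N]$ form a pro-$p$ group, so $K$ is a normal $p$-subgroup and lies in $P$. A regular abelian permutation group is its own centraliser, so the action on $\Omega$ shows that $K\subset N$. Therefore $K=1$.
\end{proof}

This already proves Proposition \ref{propGroups} for soluble groups.

\subsection{Small representations of simple groups}\label{sscSimple}

Here we collect the facts that we need about a non-abelian simple group $T$. By a \emph{deleted permutation character} we mean a permutation character minus the trivial character.

If $T=A_m$ with $m\ge7$ then $\Aut T=S_m$, and the only non-trivial irreducible character of degree at most $m-1$ is the usual deleted permutation character. It takes the value $-1$ at an element of prime order. Indeed, $A_m$ contains a product of $m/p$ disjoint $p$-cycles, where $p$ is an odd prime factor of $m$ if there is one and $p=2$ otherwise. We regard $A_5$ and $A_6$ as $\PSL_2(5)$ and $\PSL_2(9)$.

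Next let $T=\PSL_2(q)$, where $q\ge5$ is a power of $p$, and let $C\subset T$ be a non-split torus. This is cyclic of order $(q+1)/\gcd(2,q-1)$. The group $\Aut T$ acts faithfully on the projective line, so $\rho(\Aut T)\le q$. The character table \cite[\S38]{Dornhoff} shows that non-trivial irreducible characters have degree at least $(q-1)/2$. It also shows that a non-zero rational-valued character of degree at most $q$, with no trivial constituent, is of one of three types.
\begin{enumerate}[label=(L\arabic*)]
\item The Steinberg character, of degree $q$, which equals $-1$ on $C\setminus\{1\}$.
\item A character of degree $q-1$ that equals $-1$ on elements of order $p$ and equals $-\lambda-\lambda^{-1}$ on $C\setminus\{1\}$, for a non-trivial linear character $\lambda$ of $C$. (It has two constituents if $\lambda^2=1$.)
\item For $q$ an odd square, an irreducible character of degree $(q+1)/2$ that equals $(1-\sqrt q)/2$ at some element of order $p$.
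\end{enumerate}

For the remaining groups we use the tables of Hiss--Malle \cite{HM}, which list the irreducible representations of quasi-simple groups of degree at most $250$, together with the Atlas \cite{Atlas}.

\begin{lemma}\label{lemTable}
Suppose that $T$ is neither alternating nor of the form $\PSL_2(q)$, and let $\theta$ be a non-trivial irreducible character of $T$.
\begin{enumerate}
\item If $\theta(1)\le8$ then $\theta(1)\ge5$ and $\rho(\Aut T)\le7$.
\item If $\theta$ occurs in a rational representation of dimension at most $\min(25,\rho(\Aut T))$ then it appears in Table \ref{tabSmall}. In the right-hand half of the table, $\theta$ is the deleted permutation character of a doubly transitive action.
\end{enumerate}
\end{lemma}

\begin{table}[ht]
\begin{tabular}{lccc@{\qquad\qquad}lccc}
\toprule
$T$&$\theta(1)$&class of $g$&$\theta(g)$&$T$&$\theta(1)$&class of $g$&$\theta(g)$\\
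\midrule
$\PSU_3(3)$&$6,\ 7$&3A&$-3,\ -2$&$\PSL_3(3)$&$12$&13A&$-1$\\
$\PSU_3(4)$&$12$&2A&$-4$&$\PSL_3(4)$&$20$&7A&$-1$\\
$\PSU_3(5)$&$20,\ 21$&5A&$-5,\ -4$&$M_{11}$&$10$&11A&$-1$\\
$\PSU_4(2)$&$6$&2A&$-2$&$M_{12}$&$11$&2A&$-1$\\
$\PSU_4(3)$&$21$&3A&$-6$&$M_{22}$&$21$&11A&$-1$\\
$\PSU_5(2)$&$10,\ 11$&2A&$-6,\ -5$&$M_{23}$&$22$&23A&$-1$\\
$\PSU_6(2)$&$22$&2A&$-10$&$M_{24}$&$23$&2B&$-1$\\
$\PSL_3(3)$&$13$&2A&$-3$\\
$\PSp_4(4)$&$18$&2A&$-6$\\
$\PSp_6(2)$&$7$&2A&$-5$\\
$G_2(3)$&$14$&2A&$-2$\\
$HS$, $McL$&$22$&5A&$-3$\\
$Co_2$, $Co_3$&$23$&5A&$-2$\\
\bottomrule
\end{tabular}
\medskip
\caption{Small characters and their values at an element $g$ of prime order, in Atlas notation.\label{tabSmall}}
\end{table}

\begin{proof}
We begin with some upper bounds. The group $\Aut\PSU_4(2)$ is the Weyl group of $E_6$, so it has $\rho\le6$. The groups $\Aut\PSU_3(3)=G_2(2)$ and $\Aut\PSp_6(2)=\PSp_6(2)$ lie in the Weyl group of $E_7$, so they have $\rho\le7$. Also $\Aut M_{11}=M_{11}$ has $\rho\le10$.

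The group $\PSL_3(3)$ has index $2$ in its automorphism group, and its unique irreducible character of degree $13$ has exactly one extension with trivial determinant. By uniqueness this extension is rational-valued. Its degree is odd, so it is realised over $\QQ$ by the Brauer--Speiser theorem. Thus $\rho(\Aut\PSL_3(3))\le13$.

By \cite{HM}, the groups with $\theta(1)\le8$ are $\PSU_3(3)$, $\PSU_4(2)$, and $\PSp_6(2)$, whose least degrees are $6$, $5$, and $7$. This proves (a).

The groups with $\theta(1)\le25$ are those in the table, along with $\PSp_4(5)$, $\PSp_4(7)$, $\PSp_6(3)$, $Sz(8)$, and $J_2$. For these last five, each such $\theta$ is irrational of degree at least $13$. A rational representation containing it also contains its Galois conjugates, so has dimension at least $26$. The same observation, combined with the bounds above, removes the unlisted characters of the groups in the table. The values $\theta(g)$ are taken from \cite{Atlas}.
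\end{proof}

We record one consequence of these facts. Suppose that $\theta$ is a non-trivial irreducible character of $T$ of degree $d$, and that $T$ is alternating, or is $\PSL_2(q)$, or has $d\le8$. Then
\begin{equation}\label{eqDegrees}
d\ge3\quad\text{and}\quad\rho(\Aut T)\le2d+1 .
\end{equation}
If $d=3$ then $T$ is $A_5$ or $\PSL_2(7)$ and $\theta$ is irrational. If $d=4$ then $T=A_5$ and $\rho(\Aut T)=4$.

\subsection{Reduction to almost simple groups}

By Lemma \ref{lemAbelian} we may assume that the socle of $G$ is a product $T_1\times\dots\times T_s$ of non-abelian simple groups. We shall show that $s=1$.

Put $G_i=N_G(T_i)/C_G(T_i)$, so that $T_i\subset G_i\subset\Aut T_i$. For one $T_i$ in each conjugacy class of factors, induce a smallest faithful rational representation of $G_i$ from $N_G(T_i)$ to $G$. No minimal normal subgroup acts trivially on the sum of these induced representations, so the sum is faithful. Hence
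\begin{equation}\label{eqInduced}
n=\rho(G)\le\sum_{i=1}^s\rho(G_i).
\end{equation}

For $I\subset\{1,\dots,s\}$, let $V_I$ be the sum of those irreducible subrepresentations of the socle in $V$ on which exactly the factors $T_i$ with $i\in I$ act non-trivially. Then $V=\bigoplus V_I$. Since $V$ is faithful and irreducible, the sets $I$ with $V_I\ne0$ cover $\{1,\dots,s\}$ and are permuted transitively by $G$. In particular they have the same size.

\begin{lemma}
The sets $I$ with $V_I\ne0$ are singletons.
\end{lemma}
\begin{proof}
Suppose that $|I|\ge2$, and choose a complex constituent $\bigotimes_{i\in I}\theta_i$ of $V_I$, where $\theta_i$ has degree $d_i\ge3$. Under hypothesis (i) we have $\prod d_i\le25$, and so $d_i\le8$. Thus \eqref{eqDegrees} applies under either hypothesis. We have $\dim V_I\ge\prod d_i$, and if some $d_i=3$ then Galois conjugation improves this to $\dim V_I\ge2\prod d_i$.

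We claim that $\dim V_I>\sum_{i\in I}\rho(G_i)$. If $|I|\ge3$ then $\prod d_i>\sum(2d_i+1)$, because this holds for $(3,3,3)$ and persists on increasing an entry or appending one. If $|I|=2$, with degrees $d\le d'$, then the claim follows from
\[
dd'>(2d+1)+(2d'+1),\qquad4d'>4+(2d'+1),\qquad6d'>7+(2d'+1)
\]
in the cases $d\ge5$, $d=4$, and $d=3$ respectively. Summing the claim over $I$ contradicts \eqref{eqInduced}.
\end{proof}

So $V=\bigoplus_iV_{\{i\}}$, and $G$ permutes the factors $T_i$ transitively. Let $\chi_1$ be the character of $T_1$ on $V_{\{1\}}$. By \eqref{eqInduced} its degree is at most $\rho(G_1)\le\rho(\Aut T_1)$. By Clifford's theorem its constituents are conjugate under automorphisms of $T_1$ and Galois automorphisms, so they share a degree. Section \ref{sscSimple} therefore describes $\chi_1$, and in every case there is an element $g_1\in T_1$, of some prime order $p$, with $\chi_1(g_1)<0$.

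\begin{lemma}
We have $s=1$.
\end{lemma}
\begin{proof}
For each $i>1$ choose a $G$-conjugate $g_i\in T_i$ of $g_1$, and put $g=g_1\cdots g_s$. Let $\psi$ be one of the summands of $\chi$ given by Lemma \ref{lemAdmissible}(c) for the prime $p$. On the socle it decomposes as $\psi_1+\dots+\psi_s$, where $\psi_i$ is a character of $T_i$ without trivial constituents, and $G$ permutes the $\psi_i$. Hence
\[
\psi(g_1)=\psi_1(g_1)+(s-1)\psi_1(1)\quad\text{and}\quad\psi(g)=s\,\psi_1(g_1).
\]
The first equation shows that $\psi_1(g_1)$ is an integer, and the second shows that it is at least $-1/s$. If $s\ge2$ then it is non-negative, and summing over $\psi$ contradicts $\chi_1(g_1)<0$.
\end{proof}

\subsection{Almost simple groups}

We are left with $T\subset G\subset\Aut T$, where $\chi|_T=\chi_1$ is as in Section \ref{sscSimple}. In each case we either establish \eqref{eqGoal} or reach a contradiction.

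If $T=A_m$ with $m\ge7$ then $n=m-1$ and $G\subset S_m$, so \eqref{eqGoal} holds.

Suppose that $T=\PSL_2(q)$. In type (L1) the projective line gives \eqref{eqGoal}. In type (L3) the character $\chi$ is irreducible, so Lemma \ref{lemAdmissible}(c) gives $(1-\sqrt q)/2\ge-1$, and hence $q=9$. The stabiliser in $\Aut A_6$ of a character of degree $5$ is $S_6$, so \eqref{eqGoal} holds again.

In type (L2) a Sylow $p$-subgroup of $T$ fixes no non-zero vector. By Lemma \ref{lemAdmissible}(d), $\chi$ is then non-negative on elements of prime order in $C$. It equals $-2$ on the non-trivial elements of $\ker\lambda$, so $\lambda$ must be faithful. Since $\lambda+\lambda^{-1}$ is rational-valued we get $|C|\in\{2,3,4,6\}$, so $q\in\{5,7,11\}$. If $q=5$ or $G=T$ then $G$ has a well-known faithful action on $q=n+1$ points. Otherwise $G=\PGL_2(q)$ with $q=7$ or $11$, and $\chi$ is a discrete series character \cite[\S5.2]{FH}. Its value on a generator of the torus of order $q+1$ is $-\zeta-\zeta^{-1}$, where $\zeta^2$ has order $|C|$. Thus $\zeta$ has order $8$ or $12$, and this value is irrational, a contradiction.

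Now suppose that the constituents of $\chi|_T$ appear in Table \ref{tabSmall}, and let $\psi$ be a summand of $\chi$ from Lemma \ref{lemAdmissible}(c), for the prime that is the order of the listed element $g$. In the left-hand half of the table we get $\psi(g)\le-2$, which is impossible. The same happens if $G=\Aut M_{12}$, because this group interchanges the two characters of degree $11$, so that both occur in $\psi|_T$.

In the remaining cases from the right-hand half, the doubly transitive action of $T$ extends to $G$ and gives \eqref{eqGoal}, unless $T=\PSL_3(q)$ with $q\in\{3,4\}$ and $G$ contains a duality of the projective plane. In that situation $\chi|_T$ is irreducible, since $n\le13$ for $q=3$ and $n\le25$ for $q=4$. The next lemma excludes this last possibility.

\begin{lemma}
Let $T=\PSL_3(q)$ and $T\subset G\subset\Aut T$, and suppose that $G$ contains an element interchanging points and lines. Then no admissible representation of $G$ restricts to the deleted permutation character $\theta$ of $T$ on points.
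\end{lemma}
\begin{proof}
Let $U\subset T$ be the upper unitriangular Sylow $p$-subgroup, and let $Z=[U,U]$ be its centre, of order $q$. Let $D_1$ and $D_2$ be the groups of linear characters of $U$ that depend only on the $(1,2)$ entry and only on the $(2,3)$ entry respectively. They have order $q$ and meet trivially. By the Frattini argument some $\tau\in N_G(U)$ interchanges points and lines, and it swaps $D_1$ with $D_2$.

The orbits of $U$ on the plane have sizes $1$, $q$, and $q^2$. Decomposing them, we find that the non-trivial constituents of $\theta|_U$ all have multiplicity one. They are the non-trivial elements of $D_1$ and $D_2$, together with one irreducible character of degree $q$ lying over each non-trivial character of $Z$.

Suppose that an admissible representation as in the statement exists, with invertible lattice $E$. Write $E\otimes\ZZ_p=\ZZ_p[\Omega]$ for a $U$-set $\Omega$. By uniqueness, twisting by $\tau$ preserves the isomorphism class of $\Omega$. Consider an orbit $U/H$ in $\Omega$ on which $Z$ acts non-trivially, and put $m=|Z:H\cap Z|>1$. Each character of $Z/(H\cap Z)$ occurs in this orbit with multiplicity $|U:HZ|$, so our description of $\theta|_U$ forces $|U:HZ|=q$.

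The linear characters of $U/HZ$ all occur in the orbit. They therefore form a group of order $q$ inside $D_1\cup D_2$. No group is a union of two proper subgroups, so this group is $D_1$ or $D_2$. By multiplicity one, each $D_i$ arises from at most one orbit. By $\tau$-symmetry there are then exactly two orbits on which $Z$ acts non-trivially, and they have the same value of $m$. Each non-trivial character of $Z$ occurs in exactly one of them, so $q-1=2(m-1)$. This is impossible, because $p$ divides both $q$ and $m$.
\end{proof}

This completes the proof of Proposition \ref{propGroups}, and hence of Theorem \ref{Theorem4}.

\end{document}
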